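\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rema}{Remark}

\newcommand{\PC}{\mathcal{PC}(I)}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\id}{\mathrm{Id}}

\title[Uniform simplicity from one identity]{Uniform simplicity for groups of
piecewise continuous bijections: a proof from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\PC$ denote the group of piecewise continuous bijections of $I=[0,1)$,
taken modulo the finitely supported ones. Guelman and Liousse gave two criteria
for a subgroup of $\PC$ to be uniformly simple. We prove both by repeated use of
the identity $xy=[x,g]\,(gxg^{-1})\,y$, where $g$ moves one interval off itself.
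Their assumptions on involutions are not needed, and their bounds ($8$ or $16$,
and $12$ or $24$) become $8$ and $10$.
\end{abstract}

\maketitle

\section{Introduction}

How many conjugates of one transformation does it take to produce another? The
question goes back to the work of Ulam and von Neumann on homeomorphisms of
spheres (\cite{UV}); see \cite{GL} and \cite{HL} for its history.

\begin{defi}
A group $G$ is \textbf{$N$-uniformly simple} if, whenever $f\in G\setminus\{\id\}$,
every element of $G$ is a product of at most $N$ factors, each conjugate to $f$ or
to $f^{-1}$.
\end{defi}

We write $[x,y]=xyx^{-1}y^{-1}$ and $C_g(x)=gxg^{-1}$. A group is \textbf{perfect}
if its commutators generate it. The interval $I=[0,1)$ is identified with the
circle $\mathbb S^1$, and intervals are never empty or reduced to a point.

\begin{defi}
The bijections of $I$ with finitely many discontinuities form a group. Identifying
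two of them when they differ at only finitely many points, we obtain the group
$\boldsymbol{\PC}$. For each $g\in\PC$ we fix a representative $\widehat g$. The
\textbf{support} $\supp(g)$ is the set of points moved by $\widehat g$.
\end{defi}

A particular $\widehat g$ is singled out in \cite{GL}; any choice will do here.
\emph{Inclusions, disjointness and agreement of maps are always understood up to
finitely many points.} With this convention, $\supp(g)$ and the image $g(A)$ of a
set $A$ do not depend on the representative, $\supp(C_g(x))=g(\supp(x))$, and
elements with disjoint supports commute.

\begin{defi}
Let $a\in I$ and let $G$ be a subgroup of $\PC$.
\begin{itemize}
\item An \textbf{$a$-proper interval} is an arc of $\mathbb S^1$ that avoids a
neighbourhood of $a$.
\item $\boldsymbol{BG_a}$ is the subgroup of those $g\in G$ that are the identity
on a neighbourhood of $a$. For $G=\PC$ it is written $B\PC_a$.
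\item $G$ is \textbf{$a$-proximal} if, given an $a$-proper interval $K$ and an
interval $J$, some $k\in G$ satisfies $k(K)\subset J$.
\item $G$ is \textbf{$a$-LBS} (locally boundedly supported) if $g\in G$ agrees on
$J$ with an element of $BG_a$ whenever $\widehat g$ is continuous on $J$ and both
$J$ and $\widehat g(J)$ are $a$-proper intervals.
\item The \textbf{regular $G$-orbit} of $a$ consists of the limits
$\lim_{t\to a,\,t\ne a}\widehat g(t)$, $g\in G$, that exist in $\mathbb S^1$. Such
a limit equals $\widehat g(a)$ when $\widehat g$ is continuous at $a$.
\end{itemize}
\end{defi}

We prove the following two statements.

\begin{theo}\label{th0}
Every perfect, $a$-proximal subgroup $G$ of $B\PC_a$ is $8$-uniformly simple.
\end{theo}

\begin{theo}\label{th1}
Suppose that $G<\PC$ is $a$-LBS and that
\begin{enumerate}
\item the regular $G$-orbit of $a$ contains a point other than $a$,
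\item $BG_a$ is perfect and $a$-proximal.
\end{enumerate}
Then $G$ is $10$-uniformly simple.
\end{theo}

These contain Theorems 3 and 4 of Guelman and Liousse (\cite{GL}). There the bounds
are $8$ and $12$ if $G$ has no involution, and $16$ and $24$ if every involution
fails to commute with one of its conjugates. The regular orbit is also required
to be infinite.

\begin{coro}\label{coro}
The following groups are $10$-uniformly simple: $\PC$, its piecewise increasing
subgroup $\mathcal{PC}^+(I)$, their piecewise affine subgroups $\mathcal A(I)$ and
$\mathcal A^+(I)$, the group $PL^+(\mathbb S^1)$, Thompson's group $T$, and the
Stein--Thompson groups of \cite[Corollary 3]{GL}.
\end{coro}

The proofs of the theorems quote no outside result. They rest on the identity
\begin{equation}\label{star}
xy=[x,g]\cdot C_g(x)\,y, \tag{$\star$}
\end{equation}
in which $g$ is a conjugate of $f$. It says that, at the price of two conjugates of
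$f^{\pm1}$, the left factor of a product can be moved aside. One such move turns an
element of $G$ into a conjugate of an element of $BG_a$, which is a product of four
commutators. A second turns four commutators into two, and a third turns two into
one. A fourth turns the last commutator into a product of two conjugates of
$f^{\pm1}$.

Let us compare this with earlier proofs. In \cite{GL}, an identity of Dennis and
Vaserstein (\cite{DV}) bounds commutator length, and a different identity of Burago
and Ivanov (\cite{BI}) converts commutators into conjugates of $f$. Each needs three
disjoint iterates of an interval, which is why involutions are treated separately.
Gal and Gismatullin (\cite{GG}) obtain the bound $6$ for boundedly supported order
preserving proximal actions, and $9$ for certain groups acting on a Cantor set. They
use a lemma of Burago, Ivanov and Polterovich (\cite{BIP}) that involves arbitrarily
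many disjoint iterates. For certain groups of circle homeomorphisms,
\cite[Proposition 3.12]{FL} and \cite[Section 5]{BFG} combine the theorem of
\cite{GG} with a fragmentation and reach the bound $24$. Here we only need an
interval disjoint from its image, and there is no case distinction.

The ingredients have precedents. Bounding commutator length by merging commutators
that lie in commuting conjugate subgroups is an idea of \cite{DV} (see also
\cite[Section 4]{GL2}), and we claim no novelty for Proposition \ref{three}. Lemma
\ref{one} is the double commutator trick of Higman and Epstein (\cite{Hi},
\cite{Ep}), as in \cite[Lemma 2.1]{GG}. The factorization $\phi=xy$ in Section
\ref{pf1} comes from \cite[Lemma 2.1]{GL}. The simplification lies in seeing all
these steps as instances of \eqref{star} with $g$ conjugate to $f$.

\section{Uniform perfectness}

In Sections 2 and 3, $G$ is a subgroup of $\PC$ such that $H=BG_a$ is perfect and
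$a$-proximal. This covers both theorems, since $H=G$ in Theorem \ref{th0}. Any
finitely many elements of $H$ are supported in a common $a$-proper interval.

\begin{defi}
Let $Z=\{[u,v] : u,v\in H\}$. For $f\in G$, let $f^H=\{C_k(f) : k\in H\}$. The
\textbf{$f$-commutators} are the elements of
\[
S_f=\{g_1g_2^{-1} : g_1,g_2\in f^H\}.
\]
\end{defi}

The set $S_f$ is invariant under conjugation by $H$, and it contains $[x,g]$ and
$[g,x]$ for all $x\in H$ and $g\in f^H$. If $f\in H$ then $S_f\subset Z$, because
$C_k(g_2)\,g_2^{-1}=[k,g_2]$. We write $Z^n$ and $S_f^n$ for the sets of products of
$n$ elements of $Z$ and of $S_f$. Both $Z$ and $S_f$ contain $\id$.

\begin{lemm}\label{disp}
Let $f\in G\setminus\{\id\}$ and let $K$ be an $a$-proper interval. There is
$g\in f^H$ such that $g(K)$ is disjoint from $K$ and from a neighbourhood of $a$.
\end{lemm}

\begin{proof}
Since $\widehat f$ moves infinitely many points, it has a continuity point $p$ with
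$\widehat f(p)\notin\{p,a\}$. For a small interval $J$ around $p$, the set $f(J)$ is
disjoint from $J$ and from a neighbourhood of $a$. Choose $k\in H$ with
$k(K)\subset J$ and put $g=k^{-1}fk$. Then $g(K)\subset k^{-1}(f(J))$. This set is
disjoint from $k^{-1}(J)\supset K$, and it avoids a neighbourhood of $a$ because $k$
is the identity near $a$.
\end{proof}

\begin{lemm}\label{half}
If $f\in G\setminus\{\id\}$ and $m\ge1$, then $Z^{2m}\subset S_f\,Z^m$.
\end{lemm}

\begin{proof}
Write an element of $Z^{2m}$ as $xy$, with $x=\prod_{i=1}^m[u_i,v_i]$ and
$y=\prod_{i=1}^m[u_i',v_i']$. Take an $a$-proper interval $K$ supporting these $4m$
elements of $H$, and take $g$ from Lemma \ref{disp}. The elements $C_g(u_i)$ and
$C_g(v_i)$ are supported in $g(K)$, so they lie in $H$ and commute with all the
$u_j'$ and $v_j'$. Hence
\[
C_g(x)\,y=\prod_{i=1}^m\big[\,C_g(u_i)\,u_i'\,,\ C_g(v_i)\,v_i'\,\big]\in Z^m,
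\]
and \eqref{star} gives $xy\in S_f\,Z^m$.
\end{proof}

\begin{prop}\label{three}
$H=Z^3$.
\end{prop}

\begin{proof}
Being $a$-proximal, $H$ contains some $f_0\ne\id$. As $S_{f_0}\subset Z$, Lemma
\ref{half} gives $Z^4\subset Z^3$, and so $Z^n\subset Z^3$ for all $n$. Since $H$ is
perfect, it is the union of the sets $Z^n$.
\end{proof}

\section{Uniform simplicity, proof of Theorems \ref{th0} and \ref{th1}}

Fix $f\in G\setminus\{\id\}$. We first treat a single commutator.

\begin{lemm}\label{one}
$Z\subset S_f^2$.
\end{lemm}

\begin{proof}
Let $u,v\in H$ be supported in an $a$-proper interval $K$, and take $g$ from Lemma
\ref{disp}. Then $v$ commutes with $C_g(u)$, and \eqref{star} gives
\[
[u,v]=u\,C_v(u^{-1})=[u,g]\cdot C_g(u)\,C_v(u^{-1})=[u,g]\cdot C_v([g,u])\in S_f^2.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th0}}

By Proposition \ref{three}, Lemma \ref{half} (twice) and Lemma \ref{one},
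\begin{equation}\label{chain}
H=Z^4\ \subset\ S_f\,Z^2\ \subset\ S_f^2\,Z\ \subset\ S_f^4 .
\end{equation}
Thus every element of $H$ is a product of $8$ conjugates of $f^{\pm1}$. When $G=H$,
this is Theorem \ref{th0}. \qed

\subsection{Proof of Theorem \ref{th1}}\label{pf1}

Let $\phi\in G$. Choose a continuity point $p$ of $\widehat\phi$ such that neither
$p$ nor $\widehat\phi(p)$ lies in $\{0,a\}$. On a small interval $V$ around $p$ the
map $\widehat\phi$ is continuous, and $V$ and $\widehat\phi(V)$ are $a$-proper
intervals. As $G$ is $a$-LBS, some $x\in H$ agrees with $\phi$ on $V$. So $\phi=xy$,
where $y$ is the identity on $V$.

Take an $a$-proper interval $K$ containing $V$ and $\supp(x)$, and take $g$ from
Lemma \ref{disp}. Then $C_g(x)$ is supported in $g(K)$, so it too is the identity on
$V$. By \eqref{star},
\[
\phi=[x,g]\cdot r,\qquad\text{where } r=C_g(x)\,y \text{ is the identity on } V.
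\]

By Hypothesis (1), some $h\in G$ sends a neighbourhood $W$ of $a$ into an $a$-proper
interval. Composing $h$ with an element of the $a$-proximal group $H$, we may assume
that $h(W)\subset V$. Then $h^{-1}rh$ is the identity on $W$, so it belongs to $H$.
By \eqref{chain}, $r$ is a product of $8$ conjugates of $f^{\pm1}$, and therefore
$\phi=[x,g]\,r$ is a product of $10$. \qed

\begin{rema}
The Dennis--Vaserstein identity, which we have avoided, improves Proposition
\ref{three} to $H=Z^2$ (see \cite[Proposition 2.1 and Section 4.2]{GL}). If one
admits this, the chain \eqref{chain} shortens to $H=Z^2\subset S_fZ\subset S_f^3$,
and the bounds in Theorems \ref{th0} and \ref{th1} drop to $6$ and $8$.
\end{rema}

\section{Proof of the Corollary}

For each group $G$ listed in Corollary \ref{coro}, we take from
\cite[Section 5]{GL} the following facts: $G$ is $0$-LBS, the regular $G$-orbit of
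$0$ is infinite, and $BG_0$ is perfect and $0$-proximal. Theorem \ref{th1} then
applies with $a=0$. \qed

\begin{thebibliography}{BFG}

\bibitem[BFG]{BFG} S. Balasubramanya, F. Fournier-Facio, A. Genevois and A. Sisto,
\emph{Property (NL) for group actions on hyperbolic spaces}, arXiv:2212.14292.

\bibitem[BI]{BI} D. Burago and S. Ivanov, \emph{A remark on the group of
PL-homeomorphisms in dimension one}, Contemp. Math. \textbf{469} (2008), 141--148.

\bibitem[BIP]{BIP} D. Burago, S. Ivanov and L. Polterovich,
\emph{Conjugation-invariant norms on groups of geometric origin}, Adv. Stud. Pure
Math. \textbf{52} (2008), 221--250.

\bibitem[DV]{DV} R. K. Dennis and L. N. Vaserstein, \emph{Commutators in linear
groups}, $K$-Theory \textbf{2} (1989), 761--767.

\bibitem[Ep]{Ep} D. B. A. Epstein, \emph{The simplicity of certain groups of
homeomorphisms}, Compositio Math. \textbf{22} (1970), 165--173.

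\bibitem[FL]{FL} F. Fournier-Facio and Y. Lodha, \emph{Algebraic irrational stable
commutator length in finitely presented groups}, arXiv:2110.06286.

\bibitem[GG]{GG} \'S. R. Gal and J. Gismatullin, with an appendix by N. Lazarovich,
\emph{Uniform simplicity of groups with proximal action}, Trans. Amer. Math. Soc.
Ser. B \textbf{4} (2017), 110--130.

\bibitem[GL]{GL} N. Guelman and I. Liousse, with an appendix by P. Arnoux,
\emph{Uniform simplicity for subgroups of piecewise continuous bijections of the
unit interval}, arXiv:2109.05706.

\bibitem[GL2]{GL2} N. Guelman and I. Liousse, \emph{Uniform perfectness for interval
exchange transformations with or without flips}, Ann. Inst. Fourier \textbf{72}
(2022), 1477--1501.

\bibitem[Hi]{Hi} G. Higman, \emph{On infinite simple permutation groups}, Publ. Math.
Debrecen \textbf{3} (1954), 221--226.

\bibitem[HL]{HL} J. Hyde and Y. Lodha, \emph{On Ulam widths of finitely presented
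infinite simple groups}, arXiv:2410.07512.

\bibitem[UV]{UV} S. M. Ulam and J. von Neumann, \emph{On the group of homeomorphisms
of the surface of the sphere} (abstract), Bull. Amer. Math. Soc. \textbf{53} (1947).

\end{thebibliography}

\end{document}
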